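\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of Theorem \ref{#1}.}\setcounter{claim}{0}\par}
\newcommand{\done}{\hfill$\Box$\par}

\begin{document}
\title{\bf\Large Color degree sums and rainbow cliques in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Ning, Xu and Zhang showed that an edge-colored graph of order $n$ has a rainbow triangle once its color degrees add up to $n(n+1)/2$. For larger cliques, Czygrinow, Molla and Nagle found the threshold up to an error $o(n^2)$. We find it exactly. We determine the largest color degree sum of a graph with no properly colored $K_{r+1}$ for all $n\ge r\ge2$, and of a graph with no rainbow $K_{r+1}$ for all $n$ above a polynomial in $r$. A polynomial restriction is necessary in the rainbow case. We also describe the extremal graphs for large $n$.
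\end{abstract}

\section{Introduction}

By a \emph{colored graph} we mean a finite simple graph $G$ with an arbitrary edge-coloring $C$. The \emph{color degree} $d^c(v)$ counts the different colors at a vertex $v$, and we put $\sigma(G)=\sum_{v\in V(G)}d^c(v)$. A subgraph is \emph{rainbow} if no two of its edges share a color, and \emph{properly colored} if no two adjacent edges do. For triangles the two notions agree. Our starting point is the following sharp result.

\begin{theorem}[Li, Ning, Xu and Zhang \cite{LNXZ}]\label{lnxz}
Every colored graph $G$ of order $n$ with $\sigma(G)\ge n(n+1)/2$ has a rainbow triangle.
\end{theorem}

Two other conditions for rainbow triangles are given in \cite{LNXZ}, and both have exact extensions to cliques. The condition on the number of edges plus the number of colors was extended by Xu, Hu, Wang and Zhang \cite{XHWZ}. The minimum color degree condition (see also H.~Li \cite{Li}) was extended, for large $n$, by Czygrinow, Molla and Nagle \cite{CMN}. Counting versions for triangles appear in \cite{EM,LNSZ,NT}. For Theorem \ref{lnxz} itself, the best extension to cliques that we know of is asymptotic, and its proof uses the regularity lemma.

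\begin{theorem}[Czygrinow, Molla and Nagle \cite{CMN}]\label{cmn}
Fix $r\ge2$ and $\gamma>0$. If $n$ is sufficiently large, then every colored graph $G$ of order $n$ with $\sigma(G)\ge(1-1/r+\gamma)n^2$ has a rainbow $K_{r+1}$.
\end{theorem}

We replace the error term by its exact value. For $n\ge r\ge2$, let
\[
f(n,r)=r(r-1)+\sum_{i=r+1}^n\left\lfloor\frac{2(r-1)i}{r}\right\rfloor .
\]
Throughout, $k=\lfloor r/2\rfloor$. If $j$ is the remainder of $n$ modulo $r$, then
\begin{equation}\label{closed}
f(n,r)=\Big(1-\frac1r\Big)n^2+k\Big(\frac nr-1\Big)-
\begin{cases} j(k-j)/r,& j\le k,\\ (j-k)(r-j)/r,& j>k.\end{cases}
\end{equation}
For example, $f(n,2)=n(n+1)/2-1$ and $f(n,3)=\lfloor(2n^2+n)/3\rfloor-1$. Our first result holds for every order, and its case $r=2$ is Theorem \ref{lnxz}.

\begin{theorem}\label{proper}
Let $G$ be a colored graph of order $n\ge r\ge2$. If $\sigma(G)>f(n,r)$, then $G$ has a properly colored $K_{r+1}$.
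\end{theorem}

To see that this is sharp, call an edge \emph{free} if no edge adjacent to it has its color. We say that $G$ is a \emph{free join} of some induced subgraphs, its \emph{pieces}, if their vertex sets partition $V(G)$ and any two vertices in different pieces are joined by a free edge. A \emph{lexical clique} is a complete graph on $v_1,\dots,v_a$, $a\ge2$, in which $v_iv_{i'}$ has color $c_i$ for $i<i'$, the colors $c_i$ being distinct. This is the example given in \cite{LNXZ} for Theorem \ref{lnxz}. Call $G$ \emph{$r$-standard} if it is a free join of $k$ lexical cliques and, when $r$ is odd, one edgeless graph.

A lexical clique has no rainbow triangle. Hence an $r$-standard graph has no properly colored $K_{r+1}$, and so no rainbow one. Give the edgeless piece, if there is one, $\lfloor n/r\rfloor$ vertices, and divide the other vertices as evenly as possible among the lexical cliques. Then $\sigma(G)=f(n,r)$. For large $n$, every extremal graph is $r$-standard.

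\begin{theorem}\label{extremal}
Let $G$ be a colored graph of order $n\ge60r$, where $r\ge2$. If $\sigma(G)=f(n,r)$ and $G$ has no properly colored $K_{r+1}$, then $G$ is $r$-standard.
\end{theorem}

The next result is the exact form of Theorem \ref{cmn}.

\begin{theorem}\label{rainbow}
There is an absolute constant $\alpha$ with the following property. Let $G$ be a colored graph of order $n\ge\alpha r^{30}$, where $r\ge2$. If $\sigma(G)\ge f(n,r)$, then $G$ has a rainbow $K_{r+1}$, unless $\sigma(G)=f(n,r)$ and $G$ is $r$-standard.
\end{theorem}

We do not know the best exponent here, but it is at least $3$. Indeed, there are properly colored complete graphs of order $\Omega(r^3/\log r)$ with no rainbow $K_{r+1}$ (Babai \cite{Babai}; see also \cite{AJMP}). From (\ref{closed}) we also obtain a minimum color degree condition for every order.

\begin{corollary}
Let $G$ be a colored graph of order $n\ge r\ge2$. If $d^c(v)\ge(1-1/r)n+k/r$ for all $v\in V(G)$, then $G$ has a properly colored $K_{r+1}$. If moreover $n\ge\alpha r^{30}$, then it has a rainbow $K_{r+1}$.
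\end{corollary}

The rainbow Tur\'an graph shows that this condition is sharp when $j=0$ or $j\ge k$. For the other remainders, the color degree it requires is too large by at most one.

Our proofs rest on two further theorems. Let $\pc(G)$ be the largest order of a properly colored clique in $G$, and define
\[
\lambda(G)=|V(G)|^2-\sigma(G),\qquad \rho(v)=\rho_G(v)=\lambda(G)-\lambda(G-v).
\]
We write $L(p,t)$ for any colored graph obtained from a properly colored $K_{t,t}$, $t\ge1$, by adding $p$ vertices one at a time, each joined to all the vertices already present in a single new color. The graphs $L(p,1)$ are the lexical cliques.

\begin{theorem}\label{cw}
Every colored graph $G$ satisfies
\[
\pc(G)\ge\sum_{v\in V(G)}\frac{2}{\rho(v)+1}.
\]
If equality holds, then $G$ is a free join of edgeless graphs and graphs $L(p,t)$ with $p\ge1$.
\end{theorem}

For a properly colored $G$ this inequality is the Caro--Wei bound \cite{Caro,Wei}. We prove it by deleting a vertex with $\rho$ largest, a method familiar from uncolored graphs (compare \cite{AKS,Griggs}).

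Call $G$ \emph{reduced} if every edge has an end at which its color occurs only once. Deleting offending edges one by one, as in \cite{LNXZ}, turns any colored graph into a reduced spanning subgraph with the same color degrees. For $r\ge3$, set
\begin{equation}\label{par}
h=\lceil10^7\ln r\rceil,\qquad \eps=\frac1{100r^3h^2},\qquad m=\frac{rh}{\eps^2},\qquad N=\beta m^4,
\end{equation}
where the integer $\beta$ is a sufficiently large absolute constant.

\begin{theorem}\label{upgrade}
Let $r\ge3$, and let $G$ be a reduced colored graph of order $n\ge N$ with $\rho(v)\le(2+\eps)n/r$ for all $v\in V(G)$. If $G$ has a properly colored $K_{r+1}$, then it has a rainbow $K_{r+1}$.
\end{theorem}

The weights and thin sets in the proof of Theorem \ref{upgrade} are adapted from the multigraphs and near-cliques of \cite{CMN}. The only outside result we need is the following standard consequence of Bernstein's inequality.

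\begin{theorem}[see {\cite[Chapter 2]{BLM}}]\label{chernoff}
Let $X$ be a sum of independent random variables with values in $[0,2]$. If $\mu>0$, $\mathbb EX\le\mu$ and $0<\delta\le1$, then $\Pr(|X-\mathbb EX|\ge\delta\mu)\le2e^{-\delta^2\mu/6}$.
\end{theorem}

\section{Proofs of the theorems}

We begin with some formulas used in all the proofs. A \emph{bundle} at $v$ is the set of all vertices joined to $v$ in one given color, provided that this set has at least two elements. Write $v\to u$ if $u$ lies in a bundle at $v$, and let $d^+(v)$ and $d^-(v)$ be the out-degree and in-degree of $v$ in this relation. Thus $G$ is reduced if and only if $u\to v$ and $v\to u$ never both hold. Let $q(v)$ be the number of bundles at $v$, let $q(G)=\sum_vq(v)$, and let $\bar d(v)$ be the number of other vertices not adjacent to $v$.

If $G$ has order $n$, then $n-d^c(x)=1+\bar d(x)+d^+(x)-q(x)$. Deleting $x$ lowers the term $n-d^c(v)$ of $\lambda(G)$ by one if $v$ is a non-neighbor of $x$ or $v\to x$, and leaves it unchanged otherwise. Hence
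\begin{equation}\label{rho}
\rho(x)=1+2\bar d(x)+\big(d^+(x)-q(x)\big)+d^-(x).
\end{equation}
The term in parentheses is the sum of $|B|-1$ over the bundles $B$ at $x$. None of the terms of (\ref{rho}) increases when we pass to an induced subgraph. Summing over $x$ gives
\begin{equation}\label{sumrho}
\sum_{x\in V(G)}\rho(x)=2\lambda(G)-n+q(G).
\end{equation}

In a free join, $\lambda$ and $\pc$ are additive over the pieces, and $\rho(v)$ can be computed inside the piece of $v$. An edgeless graph of order $b$ has $\pc=1$, $\rho\equiv2b-1$ and $\lambda=b^2$. A graph $L(p,t)$ of order $a=p+2t$ has $\pc=2$, $\rho\equiv a-1$ and $\lambda=\binom a2+t$.

Finally, put $g(n)=n^2-f(n,r)$. Then $g(r)=r$, and
\begin{equation}\label{step}
g(n)-g(n-1)=\lceil2n/r\rceil-1\qquad(n>r).
\end{equation}
For $n=br+j$ with $0\le j<r$, it follows that
\[
g(n)=rb^2+2bj-k(b-1)+\max\{0,j-k\}.
\]
This gives (\ref{closed}), and it equals the value of $\lambda$ for the example in Section 1. It also shows that $g(n)\le n^2/r$ for $n\ge2r$.

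\proofof{proper}
We use Theorem \ref{cw}, whose proof is given below. We show by induction on $n$ that $\pc(G)\le r$ implies $\lambda(G)\ge g(n)$. For $n=r$ this holds because all color degrees are at most $r-1$. For $n>r$, Theorem \ref{cw} gives a vertex $x$ with $\rho(x)\ge\lceil2n/r\rceil-1$. By induction and (\ref{step}), $\lambda(G)=\lambda(G-x)+\rho(x)\ge g(n)$. \done

\proofof{extremal}
Call $G$ \emph{extremal} if $\pc(G)\le r$ and $\lambda(G)=g(n)$. Let $G$ be extremal with $n>r$, and put $\Delta=\lceil2n/r\rceil-1$. Applying Theorem \ref{proper} to $G-v$ shows that $\rho(v)\le\Delta$ for every $v$.

\begin{claim}
If $a=2n/r$ is an integer and $a\ge3$, then $G$ is $r$-standard.
\end{claim}
\begin{proof}
Since $\rho\le a-1$, equality holds in Theorem \ref{cw}, with $\pc(G)=r$ and $\rho\equiv a-1$. So the pieces of $G$ are $k'\le k$ graphs $L(p_i,t_i)$ of order $a$ and $r-2k'$ edgeless graphs of order $a/2$. Hence $\lambda(G)=ra^2/4-\sum_{i=1}^{k'}(a/2-t_i)$. By (\ref{closed}), $g(n)=ra^2/4-k(a/2-1)$. This forces $k'=k$ and $t_i=1$ for all $i$.
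\end{proof}

We now use induction on $n\ge60r$. By Claim 1 we may assume that $r\ge3$ and $n>60r$, so $\Delta\ge120$. By Theorem \ref{cw} some vertex $x$ has $\rho(x)=\Delta$. Then $G-x$ is extremal, and hence $r$-standard. Enlarging a piece $P$ of an $r$-standard graph by one vertex raises $\lambda$ by $|P|$ if $P$ is lexical, and by $2|P|+1$ if $P$ is edgeless. So Theorem \ref{proper} shows that the pieces of $G-x$ satisfy
\begin{equation}\label{sizes}
|P|\ge\Delta\ \text{ if $P$ is lexical},\qquad 2|P|+1\ge\Delta\ \text{ if $P$ is edgeless}.
\end{equation}
Write $P+x$ for the subgraph of $G$ induced by $V(P)\cup\{x\}$.

\begin{claim}
Some piece $P$ of $G-x$ has $\pc(P+x)=\pc(P)$.
\end{claim}
\begin{proof}
Assume not. Let $Z$ be the set of vertices of $G-x$ not joined to $x$ by a free edge. Let $Z_0$ consist of the non-neighbors of $x$, the vertices $y$ with $y\to x$, and the members of the bundles at $x$ of size at least $5$. By (\ref{rho}), $|Z|\le2\Delta$ and $|Z_0|\le5\Delta/4$. By (\ref{sizes}), any three pieces together have more than $2\Delta+9$ vertices, and any two have more than $5\Delta/4+28$. So we can number the pieces so that $P_2$ has at least $15$ vertices outside $Z_0$ and each $P_i$, $i\ge3$, has at least $4$ vertices outside $Z$.

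Take a properly colored clique $K$ of order $\pc(P_1)+1$ in $P_1+x$. It contains $x$. For each of the at most two vertices $y\in K-x$, at most one vertex $z$ in the other pieces has $C(yz)=C(yx)$. Discard these vertices $z$. Add $\pc(P_2)$ vertices of $P_2-Z_0$ in turn, keeping the colors at $x$ distinct. At each step at most $2+3\cdot4=14$ vertices are unavailable. Then add $\pc(P_i)$ remaining vertices of $P_i-Z$ for each $i\ge3$. The result is a properly colored $K_{r+1}$, a contradiction.
\end{proof}

Let $H=P+x$ with $P$ as in Claim 2. If $P$ is edgeless, then so is $H$, and $\rho_H(x)=2|P|+1$. If $P$ is lexical, then $\rho_H(x)\ge|P|$ by Theorem \ref{proper} for $r=2$, and by Claim 1 for $r=2$ equality implies that $H$ is lexical. Since $\rho_H(x)\le\rho_G(x)=\Delta$, we conclude from (\ref{sizes}) that $H$ is of the same kind as $P$ and that $\rho_H(x)=\rho_G(x)$.

So each term of (\ref{rho}) is the same in $H$ as in $G$. It follows that $x$ is joined by a free edge to every vertex outside $H$, and that $y\to x$ holds in $G$ only if it holds in $H$. By the latter fact, the free edges of $G-x$ are still free in $G$. Thus $G$ is $r$-standard. \done

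\proofof{rainbow}
We use Theorem \ref{upgrade}, whose proof is given below. The case $r=2$ is contained in Theorems \ref{proper} and \ref{extremal}, so let $r\ge3$. By (\ref{par}), $N/\sqrt\eps=O(r^{29.5}\log^{21}r)$, so we can choose $\alpha$ to ensure $n\ge2N/\sqrt\eps$. Assume that $G$ has no rainbow $K_{r+1}$, and let $G_n$ be a reduced spanning subgraph with the same color degrees.

As long as $i>N$ and $G_i$ has a vertex $x$ with $\rho_{G_i}(x)>(2+\eps)i/r$, put $G_{i-1}=G_i-x$. The quantity $g(i)-\lambda(G_i)$ is non-negative at the start, and by (\ref{step}) each deletion raises it by more than $\eps i/r$. If we reached $i=N$, we would have
\[
\frac{N^2}r\ge g(N)-\lambda(G_N)>\frac{\eps(n^2-N^2)}{2r}>\frac{N^2}{r}.
\]
So the process stops at some $i>N$. Then $\pc(G_i)\le r$ by Theorem \ref{upgrade}, and $g(i)-\lambda(G_i)\le0$ by Theorem \ref{proper}. Hence no vertex was deleted, and $\sigma(G)=f(n,r)$. By Theorem \ref{extremal}, $G_n$ is $r$-standard. As in (\ref{sizes}), each of its lexical pieces has at least $2n/r-1$ vertices.

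If $G\ne G_n$, then $r$ is odd and $G$ has an edge inside the edgeless piece of $G_n$. Extend this edge greedily to a rainbow clique, taking from each lexical piece first a vertex in the second half of its ordering and then one in the first half. At each step, the edges from one candidate to the current clique have distinct colors, and so do the edges from one vertex of the clique to the candidates. Hence at most $r\binom r2$ candidates fail, and we reach a rainbow $K_{r+1}$. This contradiction shows that $G=G_n$. \done

\proofof{cw}
Denote the sum by $\Phi(G)$, and let $\Delta=\max_v\rho(v)$. We use induction on the order. If $\Delta=1$, then $G$ is a free join of single vertices, and both assertions hold. Let $\Delta\ge2$, and choose $x$ with $\rho(x)=\Delta$ and, if possible, with $q(x)\ge1$. For $v\ne x$ put $\tau(v)=\rho_G(v)-\rho_{G-x}(v)\ge0$. By (\ref{rho}), $\tau(v)\ge2$ if $v$ is a non-neighbor of $x$, and each of the relations $x\to v$ and $v\to x$ contributes $1$ to $\tau(v)$.

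\begin{claim}
$\Phi(G-x)\ge\Phi(G)$.
\end{claim}
\begin{proof}
We must show that the terms of the vertices $v\neq x$ gain at least $2/(\Delta+1)$ in total.

Suppose that $q(x)\ge1$. By (\ref{sumrho}),
\[
\sum_{v\ne x}\tau(v)=\Delta-1+q(G)-q(G-x)\ge\Delta .
\]
Each unit decrease of some $\rho(v)$ gains at least $\frac2\Delta-\frac2{\Delta+1}=\frac{2}{\Delta(\Delta+1)}$, which suffices.

Suppose that $q(x)=0$, so that $2\bar d(x)+d^-(x)=\Delta-1$. A non-neighbor of $x$ gains at least $\frac2{\Delta-1}-\frac2{\Delta+1}=\frac4{\Delta^2-1}$. If $v\to x$, then $q(v)\ge1$, so $\rho(v)\le\Delta-1$ by the choice of $x$. Such a vertex gains at least $\frac2{\Delta-1}-\frac2\Delta>\frac2{\Delta^2-1}$. The total gain is at least $(\Delta-1)\frac2{\Delta^2-1}=\frac2{\Delta+1}$.
\end{proof}

Thus $\pc(G)\ge\pc(G-x)\ge\Phi(G-x)\ge\Phi(G)$, which is the required inequality.

Now assume that equality holds throughout. By induction $G-x$ is a free join of the stated kind. Let $Z$ be the set of vertices of $G-x$ not joined to $x$ by a free edge. Equality in Claim 1 means that one of the following holds.
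\begin{itemize}
\item[(A)] $q(x)=d^-(x)=0$, and $Z$ consists of $(\Delta-1)/2$ non-neighbors of $x$, each with $\rho_{G-x}=\Delta-2$.
\item[(B)] $q(x)=1$ and $\bar d(x)=0$; no bundle of size two contains $x$; no $v$ has both $x\to v$ and $v\to x$; and $Z$ consists of $\Delta$ vertices, each with $\rho_{G-x}=\Delta-1$.
\end{itemize}
In both cases the free edges of $G-x$ are free in $G$. Call a piece of $G-x$ \emph{covered} if all its largest properly colored cliques meet $Z$. A covered edgeless piece lies in $Z$. A covered piece $L(p,t)$ has more than half of its vertices in $Z$, because its independence number is $t$ and $p\ge1$. Let $P$ be the subgraph induced by all covered pieces. Every other piece has a largest properly colored clique avoiding $Z$, so $\pc(G)=\pc(G-x)$ implies $\pc(P+x)=\pc(P)$. In particular, there is a covered piece.

In case (A), a piece meeting $Z$ is edgeless of order $|Z|$ or is an $L(p,t)$ of order $2|Z|$. So $P$ is a single edgeless piece with vertex set $Z$, and $P+x$ is an edgeless piece of $G$.

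In case (B), a piece meeting $Z$ is edgeless of order $\Delta/2$ or is an $L(p,t)$ of order $\Delta$. Since $\bar d(x)=0$, $P$ is not a single edgeless piece. So $P$ consists of two edgeless pieces or of one piece $L(p,t)$. Either way, $V(P)=Z$, $P$ is an $L(p,t)$ with $p\ge0$, and $P+x$ has no rainbow triangle. The edges of the $K_{t,t}$ in $P$ are free, so all edges from $x$ to this $K_{t,t}$ have one color $c_x$, which does not occur inside it.

Each of the $p$ other vertices $y$ of $P$ has its own color $c_y$. We have $c_y\ne c_x$, as otherwise $x\to z$ and $z\to x$ for $z$ in the $K_{t,t}$. The triangle $xyz$ now shows that $C(xy)\in\{c_x,c_y\}$. Orient each edge among these $p$ vertices and $x$ away from the end whose color it bears. A directed triangle would be rainbow, so this tournament is transitive. Hence $P+x$ is an $L(p+1,t)$, and $G$ has the stated form. \done

\proofof{upgrade}
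Let $Q$ be the vertex set of a properly colored $K_{r+1}$, and assume that $G$ has no rainbow $K_{r+1}$. We shall find a small random sample with a rigid structure, and then show that $Q$ cannot be attached to it.

\emph{Mark} an edge $vu$ whenever $u$ lies in a bundle $B$ at $v$ and either $|B|>1/\eps$ or $u\in Q$. Define a symmetric weight by
\[
w(u,v)=\begin{cases}2,&u=v\text{ or }uv\notin E(G),\\ 1,&uv\text{ is a marked edge},\\ 0,&uv\text{ is an unmarked edge},\end{cases}
\]
and let $w(v,T)=\sum_{u\in T}w(v,u)$. Since $1/\eps$ is an integer, $|B|>1/\eps$ implies $|B|\le(1+\eps)(|B|-1)$. So by (\ref{rho}), every vertex $v$ satisfies
\begin{equation}\label{wdeg}
w(v,V(G)\setminus Q)\le1+(1+\eps)\rho(v)\le\frac{2+4\eps}r\,(n-r-1).
\end{equation}
Put $\theta=6\eps m$, and note that $r\le\theta<m/r$.

\begin{claim}
There is an $m$-set $U\subseteq V(G)\setminus Q$ with the following properties.\\
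(a) $w(v,U)\le(2m+\theta)/r$ for every $v\in U\cup Q$.\\
(b) If two adjacent edges of $G[U\cup Q]$ have the same color, then both are marked.\\
(c) If two disjoint edges of $G[U\cup Q]$ have the same color, then each of them lies inside $Q$ or is a marked edge between $Q$ and $U$.
\end{claim}
\begin{proof}
Choose $m$ vertices of $V(G)\setminus Q$ independently and uniformly. A repetition has probability $O(m^2/n)$. Let $v$ be a vertex of $Q$ or a chosen vertex, and condition on $v$. By (\ref{wdeg}) and Theorem \ref{chernoff} with $\mu=3m/r$ and $\delta=\eps/3$, the weight from $v$ to the other chosen vertices exceeds $(2+5\eps)m/r$ with probability at most $2e^{-h/18}$. As $w(v,v)\le\eps m/r$, property (a) fails with probability at most $2(m+r+1)e^{-h/18}<1/2$.

If (b) fails, then there are $v,u\in U\cup Q$ and a third vertex $u'\in U$ such that $u$ and $u'$ lie in one bundle at $v$ of size at most $1/\eps$. Exposing $u'$ last, we see that this has probability $O(m^3/(\eps n))$.

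For (c), expose the ends of one edge first. Since $G$ is reduced, its color appears on at most $n$ edges. So two further random vertices are joined in this color with probability $O(1/n)$. A further random vertex is joined to a given vertex of $Q$ by an unmarked edge of this color with probability $O(1/(\eps n))$. Thus (c) fails with probability $O(m^4/n+rm^3/(\eps n))$.

The $O$-terms add up to $O(m^4/n)$, which is less than $1/2$ if $\beta$ is large.
\end{proof}

By (c),
\begin{equation}\label{star}
\text{$G[U\cup Q]$ has no properly colored $K_{r+1}$ with at most one vertex in $Q$.}
\end{equation}
Call a subset of $U\cup Q$ \emph{thin} if it is a clique whose marked edges form a matching. Thin sets are properly colored by (b). Let $\mu_i$ be the least number of marked edges in a thin $i$-subset of $U$. A thin $r$-subset of $U$ with $\mu_r$ marked edges is called \emph{optimal}.

\begin{claim}
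Optimal sets exist, and $\mu_r\le\mu_{r-1}+1$. If $S$ is optimal, then $w(z,S)\ge2$ for all $z\in U$, with equality for all but at most $\theta$ vertices $z$.
\end{claim}
\begin{proof}
Let $T\subseteq U$ be a thin $i$-set with $\mu_i$ marked edges, and let $z\in U$ satisfy $w(z,T)\le1$, so that $z\notin T$. Then $T+z$ is thin. Otherwise $z$ has a marked edge to an end $y$ of a marked edge of $T$, and $T-y+z$ is thin with fewer marked edges than $T$.

For $i<r$ such a vertex $z$ exists, since $\sum_{z\in U}w(z,T)<2m$ by (a). Starting from the empty set, this proves the first sentence. For $i=r$ no such vertex exists, by (\ref{star}). The last assertion follows from $\sum_{z\in U}w(z,S)\le2m+\theta$.
\end{proof}

Fix an optimal set $S$, and call a vertex of $S$ \emph{matched} if it is an end of a marked edge inside $S$. Let $U_0=\{z\in U\setminus S:w(z,S)=2\}$, so that $|U_0|\ge m-2\theta$. This set is partitioned into the sets
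\[
N_u=\{z\in U_0:w(z,u)=2\},\qquad X_{uv}=\{z\in U_0:w(z,u)=w(z,v)=1\},
\]
where $u,v\in S$ and $u\neq v$. For $z,z'\in U_0$, put
\[
\kappa(z,z')=\frac12\sum_{u\in S}w(z,u)w(z',u).
\]

\begin{claim}
At most $4r\theta m$ ordered pairs $(z,z')\in U_0^2$ have $w(z,z')<\kappa(z,z')$.
\end{claim}
\begin{proof}
If $z\in N_u$, then $S-u+z$ is optimal, so Claim 2 gives $w(z',z)\ge w(z',u)=\kappa(z,z')$ for all $z'\in U_0$. Hence a pair with $w<\kappa$ has $z\in X_{uv}$ and $z'\in X_{uv'}$ for some $u,v,v'$ (possibly $v=v'$), and $w(z,z')=0$.

One of $u,v,v'$ must be matched. Otherwise $zu$ and $zv$ are the only adjacent marked edges in the clique $S+z$, so $C(zu)=C(zv)$ by (b) and (\ref{star}). As $G$ is reduced, this color occurs only once at $v$. Then $S-u+z+z'$ is a properly colored clique by (b), contrary to (\ref{star}).

Now consider any non-empty $X_{st}$ with $t$ matched, and any $y\in X_{st}$. The vertex $s$ is unmatched or matched to $t$, since otherwise $S-s-t+y$ shows that $\mu_{r-1}\le\mu_r-2$. Therefore $S-t+y$ is optimal. Every $y'\in X_{st}$ with $w(y,y')=2$, including $y$ itself, has weight $3$ to this set, so there are at most $\theta$ such vertices. Hence every subset of $X_{st}$ of size greater than $\theta$ contains two adjacent vertices $y,y'$. For these, $S-s-t+y+y'$ is optimal. So by Claim 2, a vertex of $U_0$ with positive weight to $\{s,t\}$ has positive weight to $\{y,y'\}$. Such a vertex therefore has weight zero to at most $\theta$ vertices of $X_{st}$.

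A given pair $\{u,v\}$ meets at most $2r$ pairs $\{s,t\}$. Allowing for the two orders of $z,z'$, we obtain the bound $2\cdot m\cdot2r\cdot\theta$.
\end{proof}

\begin{claim}
There is a set $Y\subseteq U_0$ such that $w(z,z')=\kappa(z,z')$ for all distinct $z,z'\in Y$, $w(x,Y)\le2.01h$ for all $x\in Q$, and $w(u,Y)\ge1.99h$ for all $u\in S$.
\end{claim}
\begin{proof}
By the Cauchy--Schwarz inequality, $\sum_{U_0^2}\kappa=\frac12\sum_{u\in S}w(u,U_0)^2\ge2|U_0|^2/r$. Together with (a), this gives
\[
\sum_{U_0^2}(w-\kappa)\le\frac{|U_0|(2m+\theta-2|U_0|)}r\le\frac{5\theta m}r\le2\theta m .
\]
The negative terms on the left are at least $-1$, and the positive terms are at least $1/2$. By Claim 3 there are at most $(8r+4)\theta m$ positive terms. Call a pair in $U^2$ \emph{bad} unless it consists of two distinct vertices of $U_0$ with $w=\kappa$. The number of bad pairs is at most $(12r+4)\theta m+4\theta m+m\le90r\eps m^2$.

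Form $Y$ by choosing $rh$ vertices of $U$ independently and uniformly. The probability that two of the choices form a bad pair is at most $\binom{rh}2\cdot90r\eps\le0.45$. By (a), $\mathbb E\,w(v,Y)\le(2+6\eps)h$ for $v\in Q\cup S$. For $u\in S$, Claim 2 and (a) give $w(u,U)\ge2m/r-\theta$, so $\mathbb E\,w(u,Y)\ge(2-6r\eps)h$. Apply Theorem \ref{chernoff} with $\mu=3h$ and $\delta=1/600$. With probability greater than $1/2$, all these $2r+1$ variables lie within $h/200$ of their means. So a suitable $Y$ exists.
\end{proof}

From now on, $N_u$ and $X_{uv}$ denote the intersections of these sets with $Y$. Between $X_{uv}$ and $X_{uv'}$ with $v\ne v'$ we have $\kappa=1/2$, whereas $w$ is an integer. So the pairs $\{u,v\}$ with $X_{uv}\ne\emptyset$ are disjoint. We call the members of such a pair \emph{partners}. Put $X_u=X_{uv}$ if $u$ has a partner $v$, put $X_u=\emptyset$ otherwise, and let $Y_u=N_u\cup X_u$. Then $2|N_u|+|X_u|\ge1.99h$. For $I\subseteq S$, the set $Y_I=\bigcup_{u\in I}Y_u$ therefore satisfies
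\begin{equation}\label{union}
|Y_I|\ge0.995h|I|+\frac12\sum_{u\in I,\ v\in S\setminus I}|X_{uv}|.
\end{equation}
Since $w=\kappa$, any distinct vertices $z_u\in Y_u$ ($u\in S$) form a thin set. In this set, $z_uz_v$ is marked only if $z_u$ or $z_v$ lies in $X_{uv}$.

Call $\{u,v\}$ a \emph{large pair} if $|X_{uv}|\ge h/2$. Put $A_u=X_u$ if $u$ is in a large pair, and $A_u=N_u$ otherwise. In both cases $|A_u|\ge h/2$.

\begin{claim}
For each $x\in Q$ there is a set $J(x)\subseteq S$ of size $1$ or $2$ with the following properties.\\
(i) If $J(x)$ meets a large pair, then it equals that pair.\\
(ii) For $s\in S\setminus J(x)$, at most $0.03h$ vertices of $A_s$ have positive weight to $x$.\\
(iii) If $J(x)=\{u,v\}$ has size $2$ and is not a large pair, then $x$ has at most $0.03h$ non-neighbors in $A_u\cup A_v$, and all edges from $x$ to $A_u\cup A_v$ have one color $c_x$.
\end{claim}
\begin{proof}
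Let $I$ be the set of those $u\in S$ for which $x$ has positive weight to every vertex of $N_u$ and to all but at most one vertex of $X_u$. We can choose distinct vertices $z_s\in Y_s$ with $w(x,z_s)=0$ for all $s\in S\setminus I$, taking $z_s\in N_s$ whenever the partner of $s$ lies in $I$. So $I\ne\emptyset$ by (\ref{star}). Also $|I|\le2$, since otherwise (\ref{union}) gives $w(x,Y)\ge2.985h-3$.

If $I=\{u\}$, then $x$ has no neighbor in $N_u$, because such a neighbor would form a thin $(r+1)$-set with $x$ and the vertices $z_s$. Hence $w(x,Y_I)\ge2|N_u|+|X_u|-1\ge1.99h-1$. If $|I|=2$, then $x$ has positive weight to at least $|Y_I|-2\ge1.99h-2$ vertices of $Y_I$. As $w(x,Y)\le2.01h$, in this case $x$ has at most $0.03h$ non-neighbors in $Y_I$, and by (\ref{union}) no large pair has exactly one member in $I$. In both cases $w(x,Y\setminus Y_I)\le0.03h$.

Let $J(x)$ be the large pair containing $I$ if there is one, and let $J(x)=I$ otherwise. Then (i) holds. So does (ii), since $A_s\cap Y_I=\emptyset$ for $s\notin J(x)$. To finish (iii), take any neighbors $z\in A_u$ and $z'\in A_v$ of $x$. By (ii), we can extend $\{x,z,z'\}$ by distinct vertices of weight zero to $x$, one from each $A_s$ with $s\notin\{u,v\}$. In the resulting $K_{r+1}$, the only possible pair of adjacent marked edges is $xz,xz'$. So $C(xz)=C(xz')$ by (b) and (\ref{star}).
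\end{proof}

\begin{claim}
No three vertices $x\in Q$ have the same set $J(x)$ of size $2$.
\end{claim}
\begin{proof}
Suppose that three vertices have the set $\{u,v\}$. By (ii), we can add to them distinct vertices $z_s\in A_s$, $s\notin\{u,v\}$, each of weight zero to all three. Since $Q$ is properly colored, (b) and (c) show that this $K_{r+1}$ is rainbow, a contradiction.
\end{proof}

\begin{claim}
Let $x,x'\in Q$ be distinct, and suppose that some $u\in J(x)\cap J(x')$ lies in no large pair. Then some $y\in\{x,x'\}$ has $|J(y)|=2$ and $C(xx')=c_y$.
\end{claim}
\begin{proof}
By Claim 5 we can choose distinct vertices $z_s\in A_s$, $s\ne u$, adjacent to both $x$ and $x'$, such that $w(y,z_s)=0$ whenever $y\in\{x,x'\}$ and $s\notin J(y)$. Together with $x$ and $x'$ they form a $K_{r+1}$, which must have two edges of the same color. A marked edge $z_sz_t$ comes from a large pair, so it is adjacent to no other marked edge of this clique. By (b) and (c), the two edges are therefore among $xx'$ and the edges $yz_s$ with $y\in\{x,x'\}$ and $J(y)=\{u,s\}$. An edge of the latter kind has color $c_y$.

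It remains to rule out $c_x=c_{x'}$. In that case a common neighbor $z\in A_u$ of $x$ and $x'$, which exists by (iii), would satisfy $x\to z$ and $z\to x$. This is impossible because $G$ is reduced.
\end{proof}

Regard the sets $J(x)$, $x\in Q$, as the edges and loops of a multigraph on $S$. It has $r+1$ edges and $r$ vertices, so some component has more edges than vertices. Let $S'$ be its vertex set, let $Q'\subseteq Q$ index its edges, and let $\ell$ of these be loops. By (i) and Claim 6, $S'$ meets no large pair. For $u\in S'$ put $Q_u=\{x\in Q':u\in J(x)\}$. Then
\begin{equation}\label{count}
\sum_{u\in S'}|Q_u|=2|Q'|-\ell\ge2|S'|+2-\ell .
\end{equation}

Let $\Gamma$ be the simple graph on $Q'$ in which $x$ and $x'$ are adjacent when $J(x)$ meets $J(x')$. It is connected, and every $Q_u$ is a clique in it. Since $Q$ is properly colored, each $x$ has at most one edge of color $c_x$ inside $Q$. So by Claim 7, $\Gamma$ has at most $|Q'|-\ell$ edges, and hence $\ell\le1$.

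If $\ell=1$, then $\Gamma$ is a tree, so $|Q_u|\le2$ for all $u$, contrary to (\ref{count}). If $\ell=0$, then $\Gamma$ has at most one cycle, so $|Q_u|\le3$ for all $u$. By (\ref{count}) there are $u\ne v$ with $|Q_u|=|Q_v|=3$, and these two triangles of $\Gamma$ must coincide. Then three vertices $x$ have $J(x)=\{u,v\}$, contrary to Claim 6. This proves the theorem. \done

\end{document}
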